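\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\U}{\mathbf{U}}
\newcommand{\Ui}{\mathbf{U}^\imath}
\newcommand{\Ud}{\dot{\mathbf{U}}^\imath}
\newcommand{\Bd}{\dot{\mathbf{B}}^\imath}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Qq}{\mathbb{Q}(q)}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\SST}{\mathrm{SST}_{2n}}
\newcommand{\SpT}{Sp\mathrm{T}_{2n}}
\newcommand{\DT}{\mathrm{DT}_n}
\newcommand{\B}{\xleftarrow{\mathrm{B}}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\suc}{\operatorname{suc}}
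\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eo}{{\circ}}
\newcommand{\fu}{{\bullet}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Berele insertion and cells of $\imath$canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37; Secondary 17B10, 05E10}
\keywords{Berele insertion, quantum symmetric pair, $\imath$canonical basis, cell, symplectic tableau, Naito--Sagaki rule}

\begin{document}
\maketitle

\begin{abstract}
Watanabe showed that Berele insertion describes, modulo $q^{-1}$, the tensor products of a simple module over the $\imath$quantum group of type $A\mathrm{II}$ with one-row or one-column modules. We prove an exact version for arbitrary tensor factors. The simple modules have $\imath$canonical bases indexed by symplectic tableaux, the isotypic filtration of every based module is compatible with its $\imath$canonical basis, and Berele insertion computes the cells. We also determine the recording tableaux for all skew shapes. As applications, we extend the Naito--Sagaki branching rule to tensor products and prove a refined Peter--Weyl theorem in type $A\mathrm{II}$.
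\end{abstract}

\section{Introduction}
\subsection{Berele insertion and quantum symmetric pairs}
King's symplectic tableaux \cite{Kin76} index bases of the irreducible representations of $\mathfrak{sp}_{2n}$, and Berele's insertion $T \B x$ \cite{Ber86} models the tensor product with the vector representation. Watanabe related both to the quantum symmetric pair $(\U,\Ui)$ of type $A\mathrm{II}$. In \cite{Wat23b}, he attached a symplectic tableau $P(T)$ to each semistandard tableau $T$, and showed that $P$ describes at $q=\infty$ how a simple $\U$-module $V(\lambda)$ splits into simple $\Ui$-modules $V^\imath(\nu)$.

The main theorem of \cite{Wat25} says that, for symplectic $T$, Schensted insertion followed by $P$ is Berele insertion. It is used there to decompose
\begin{equation}\label{eq:M}
  M = V^\imath(\nu) \otimes V(\lambda^1) \otimes \cdots \otimes V(\lambda^k)
\end{equation}
by an isomorphism which agrees with Berele insertion modulo $q^{-1}$, when the $\lambda^i$ are all rows or all columns. We remove both restrictions: the congruences become equalities, and the $\lambda^i$ become arbitrary.

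\subsection{Canonical bases}
Schensted insertion has an exact meaning for $\U$. By Lusztig \cite[Chapter 27]{Lus93}, the isotypic filtration of a tensor product is spanned by canonical basis elements, and each of them maps to a canonical basis element of a simple module. The insertion tells which one.

Bao and Wang \cite{BW18} constructed $\imath$canonical bases of $\U$-modules. To our knowledge, it was not known in type $A\mathrm{II}$ that these bases descend to the simple $\Ui$-modules, or that an analogue of Lusztig's theorem holds. For type $A\mathrm{I}$, see \cite{Wat23a}.

\subsection{Results}
Write $c_T$ for the $\imath$canonical basis element of $V(\lambda)$ indexed by a semistandard tableau $T$. We first prove that the $c_T$ with $T$ symplectic of shape $\nu$ span a copy of $V^\imath(\nu)$ (Theorem \ref{thm:simple}). We then prove the analogue of Lusztig's theorem for every finite-dimensional based $\U$-module (Theorems \ref{thm:cells} and \ref{thm:filt}).

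Let $\theta$ be the skew shape with components $\lambda^1,\dots,\lambda^k$. The module \eqref{eq:M} has an $\imath$canonical basis $\{c_{T,S}\}$, where $T$ is symplectic of shape $\nu$ and $S$ is semistandard of shape $\theta$. Berele-insert the column word of $S$ into $T$, and call the result $T \B S$. Replace each entry of $S$ by $r$ or $\bar r$ according as its insertion adds or removes a box in row $r$, and call the result $R(T,S)$. Our main result (Theorems \ref{thm:rec} and \ref{thm:main}) has two parts.
\begin{enumerate}
\item The map $(T,S) \mapsto (T \B S, R(T,S))$ is a bijection
\[
  \SpT(\nu) \times \SST(\theta) \to \bigsqcup_{\xi} \SpT(\xi) \times \DT(\theta;\nu,\xi).
\]
Here $\DT(\theta;\nu,\xi)$ consists of the reverse semistandard tableaux of shape $\theta$ in the alphabet $1<\dots<n<\bar n<\dots<\bar 1$ whose column word is a path of partitions from $\nu$ to $\xi$. This holds for every skew shape $\theta$.
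\item Each term $M[\geq\xi]$ of the isotypic filtration is spanned by some of the $c_{T,S}$, and
\[
  M[\geq\xi]/M[>\xi] \to V^\imath(\xi) \otimes \Qq\,\DT(\theta;\nu,\xi), \qquad c_{T,S} \mapsto c_{T \B S} \otimes R(T,S)
\]
is an isomorphism of $\Ui$-modules.
\end{enumerate}
Reduction modulo $q^{-1}$ recovers the isomorphisms of \cite{Wat25}. The filtration cannot be replaced by a direct sum (Remark \ref{rem:sharp}).

It follows that the two outputs of Berele's correspondence give the cells for $\Ui$ and for its centralizer (Corollary \ref{cor:cent}). We also obtain a rule for all multiplicities in $V_{Sp}(\nu)\otimes V_{GL}(\lambda)$ (Corollary \ref{cor:NS}), and a refined Peter--Weyl theorem for the modified form of $\Ui$ (Theorem \ref{thm:PW}).

\subsection{Related work}
For $\nu=\emptyset$, Corollary \ref{cor:NS} is the conjecture of Naito and Sagaki \cite{NS05}, proved by Schumann and Torres \cite{ScTo18} and again in \cite{NSW25,Mun25}. For general $\nu$, Lee \cite{Lee19} proposed a rule in terms of a crystal structure on oscillating tableaux, and proved it there when $\lambda$ is a row or has at most three columns. Azenhas \cite{Aze26} studies the recording tableaux of $P$.

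The Knuth invariance of Berele insertion goes back to Sundaram \cite{Sun86}; see also \cite{KoMa25}. Our use of generic entries in Section \ref{ss:knuth} is in the spirit of \cite{Sun86,RT05}. The operator $e$ of Section \ref{ss:col} is suggested by Howe duality \cite{SaTu19,HeKw20}. The basis used there has the form of the dual canonical basis of Frenkel and Khovanov \cite{FK97}; compare \cite{BT23} for the quantum group of type $C$. The proofs of Theorems \ref{thm:filt} and \ref{thm:PW} follow the pattern of \cite[Chapters 27 and 29]{Lus93}.

\subsection{Organization}
Sections \ref{s:tab} and \ref{s:based} collect what we need on tableaux and on based modules. In Section \ref{s:cells}, we determine the cells of all based modules. Section \ref{s:ber} identifies them by means of Berele insertion, and Section \ref{s:app} contains the applications.

\subsection{Notation}
We fix $n\geq1$. We write $[a,b]$ for an interval of integers, $[a]:=[1,a]$, and $\Par_{\leq l}$ for the set of partitions with at most $l$ parts. Set $\A:=\mathbb{Z}[q,q^{-1}]$, and let $\mathbf{A}_\infty\subset\Qq$ be the ring of functions regular at $q=\infty$. For $\xi,\nu\in\mathbb{Z}^n$, we write $\xi\geq\nu$ if
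\[
  \xi_1+\dots+\xi_j\geq\nu_1+\dots+\nu_j \quad\text{for all } j\in[n],
\]
and the two sides have the same parity for $j=n$.

\section{Tableaux}\label{s:tab}
This section fixes our conventions and states the combinatorial results that we quote.

\subsection{Schensted insertion}
Let $\SST(\theta)$ be the set of semistandard tableaux of skew shape $\theta$ with entries in $[2n]$. The \emph{column word} $w(S)$ of a filling $S$ reads the columns from left to right, each from bottom to top. We write $T*w$ for the Schensted row-insertion of a word $w$ into $T$, and $T*S:=T*w(S)$. The \emph{Knuth move} $w\mapsto w^*$ is given by
\[
  yxz\mapsto yzx \quad (x<y\leq z), \qquad zxy\mapsto xzy \quad (x\leq y<z).
\]
It is a bijection from the words with $w_1>w_2\leq w_3$ to the words with $w_1\leq w_2>w_3$.

For a tableau $X$ with distinct entries, $\partial X$ is obtained by erasing the least entry and sliding the hole out. The evacuation of $X$ records the shapes of $X,\partial X,\partial^2X,\dots$. For a word $u$ with distinct letters, $u^\#$ is obtained by reversing both the word and the order of the alphabet. The following facts are standard \cite{Ful97,Hai92}.
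\begin{itemize}
\item[(S1)] If $u^-$ is $u$ without its least letter, then $\partial(\emptyset*u)=\emptyset*u^-$.
\item[(S2)] The recording tableau of $u^\#$ is the evacuation of that of $u$. In particular, they have the same shape.
\item[(S3)] A Knuth move in positions $p,p+1,p+2$ changes the recording tableau by interchanging $p+1$ with $p$ or with $p+2$.
\end{itemize}

\begin{lem}\label{lem:local}
Let $X$ have distinct entries and shape $\kappa$, and let $z>\min X$ be a new letter. Then $\partial(X*z)=(\partial X)*z$. Let $\kappa'$ be the shape of this tableau.
\begin{enumerate}
\item If $\kappa'\neq\kappa$, then the added box and the removed box do not depend on the order of the two operations.
\item Suppose that $\kappa'=\kappa$, and that $\partial$ removes a box of $X$ from row $i'$. Then $X*z$ has its new box in the first row $i$ with $\kappa_i=\kappa_{i'}$.
\end{enumerate}
\end{lem}
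\begin{proof}
The identity follows from (S1). In case (1), the intermediate shapes must be $\kappa\cup\kappa'$ and $\kappa\cap\kappa'$. In case (2), set $X^\#:=\emptyset*w(X)^\#$. By (S1) and (S2), the greatest entry of $X^\#$ is at the end of row $i'$, and the column-insertion of $z^\#$ into the remaining entries ends in that box. Hence the column-insertion of $z^\#$ into $X^\#$ bumps the greatest entry to the foot of column $\kappa_{i'}+1$. The result has the shape of $X*z$.
\end{proof}

\subsection{Berele insertion}
A semistandard tableau of straight shape is \emph{symplectic} if the entries of its row $i$ are at least $2i-1$ for all $i$. Let $\SpT(\nu)\subset\SST(\nu)$ be the set of these.

To compute $T\B x$ for symplectic $T$, row-insert $x$ as usual, unless at some point a letter $2r-1$ is about to bump $2r$ out of row $r$. In that event, overwrite this $2r$ by $2r-1$, erase the first entry of row $r$, and slide the hole out. Thus a pair $2r-1,2r$ is \emph{cancelled}. The algorithm does not depend on $n$.

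The \emph{terminal row} of an insertion is $r$ if the shape gains a box in row $r$, and $\bar r$ if it loses one. We order terminal rows by $1<2<\dots<\bar2<\bar1$. For a word $w$, we define $T\B w$ by iteration, and let $r(T,w)$ be the word of terminal rows. A word in these letters is a \emph{path from $\nu$ to $\xi$} if adding and removing boxes as it prescribes leads from $\nu$ to $\xi$ within $\Par_{\leq n}$. So a path is the same thing as an oscillating tableau.
\begin{itemize}
\item[(B1)] The map $(T,w)\mapsto(T\B w,\,r(T,w))$ is a bijection from $\SpT(\nu)\times[2n]^N$ to the set of pairs $(U,r)$, where $r$ is a path of length $N$ from $\nu$ to some $\xi$ and $U\in\SpT(\xi)$ \cite{Ber86}.
\item[(B2)] For $r=r(T,w)$, we have $w_p\leq w_{p+1}$ if and only if $r_p\geq r_{p+1}$ (\cite[Lemma 10.4]{Sun86}, \cite[Lemma 4.2.7]{Wat25}).
\end{itemize}

\subsection{The Littlewood--Richardson map}\label{ss:red}
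Encode a column $\mathbf{a}\subset[2n]$ by the word $u_1\cdots u_n$, where $u_j=\eo,\up,\dn,\fu$ according as $\mathbf{a}\cap\{2j-1,2j\}$ is $\emptyset$, $\{2j-1\}$, $\{2j\}$, $\{2j-1,2j\}$. Reading from the left, join each $\fu$ by an \emph{arc} to the nearest unmatched $\eo$ on its left, if there is one. The unmatched letters $\fu$ and $\eo$ form a subword $\fu^a\eo^b$. We call $a$ the \emph{defect} of $\mathbf{a}$, and let $\red(\mathbf{a})$ be the column obtained by changing these $a$ letters to $\eo$. A column is symplectic if and only if $|\mathbf{a}\cap[2j]|\leq j$ for all $j$, that is, if and only if its defect is zero.

This is the reduction map of \cite{Wat23b}. Indeed, let $u_j=\fu$, and let $2j$ be the $l$-th entry of $\mathbf{a}$. Suppose that $z$ letters $\eo$ and $f$ letters $\fu$ precede $u_j$, and that $g$ of the latter are unmatched. Then $l=j+1+f-z$. The condition $2j<2l-2g-1$ for removal in \cite{Wat23b} thus reads $f-g\geq z$, which says that $u_j$ is unmatched.

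If $T\in\SST(\lambda)$ has first column $\mathbf{a}$ and remaining part $S$, set $\suc(T):=\red(\mathbf{a})*S$. This equals $T$ if $T$ is symplectic, and has fewer boxes otherwise. Iteration therefore ends in a symplectic tableau $P(T)$. Let $Q(T)$ be the sequence of shapes met on the way; it encodes the recording tableau of \cite{Wat23b}.
\begin{itemize}
\item[(B3)] If $T$ is symplectic and $x$ is a letter, then $P(T*x)=T\B x$ \cite[Theorem 5.4.3]{Wat25}.
\end{itemize}

\section{Based modules}\label{s:based}
In this section, we recall canonical and $\imath$canonical bases, and set up a way of comparing cells in different modules. All modules are finite-dimensional weight modules.

\subsection{Quantum groups}
Let $\U=U_q(\mathfrak{sl}_{2n})$, with generators $E_i,F_i,K_i^{\pm1}$ and coproduct
\[
  \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
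\]
Working with $\mathfrak{gl}_{2n}$ would change nothing, since $\Ui$ lies in $\U$. For $\lambda\in\Par_{\leq2n}$, the simple module $V(\lambda)$ has the canonical basis $\{b_T\mid T\in\SST(\lambda)\}$.

We use \emph{based $\U$-modules} in the sense of \cite[27.1.2]{Lus93}, and write $\psi$ for their bar involutions. Each has a symmetric bilinear form which is contragredient for the anti-involution $\rho$ of \cite[19.1.1]{Lus93}, and for which the basis is \emph{almost orthonormal}: $(b,b')\in\delta_{b,b'}+q^{-1}\mathbf{A}_\infty$.

For modules with distinguished bases, a \emph{based submodule} is a submodule spanned by basis elements. A \emph{partial based map} $f:M\dashrightarrow N$ is a homomorphism from a based submodule of $M$ to $N$ which sends a set $\supp f$ of basis elements injectively to basis elements, and kills the other basis elements of its domain. Composites of such maps are again of this kind.
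\begin{itemize}
\item[(Q1)] A tensor product of based $\U$-modules is based. Its involution is $\Theta\circ(\psi\otimes\psi)$, where $\Theta\in1\otimes1+\prod_{\mu>0}\U^-_{-\mu}\otimes\U^+_\mu$. Its basis element $b\diamond b'$ is the unique invariant element congruent to $b\otimes b'$ modulo the $q^{-1}\mathbb{Z}[q^{-1}]$-span of the product basis. This construction is associative and compatible with partial based maps \cite[27.3]{Lus93}.
\item[(Q2)] Every connected component of the crystal of a based $\U$-module $M$ is the support of a partial based map $M\dashrightarrow V(\mu)$ inducing a crystal isomorphism. If $\mu$ is a maximal weight of $M$, then the component spans a submodule \cite[27.1]{Lus93}. In a tensor product of simple modules, these maps send $b_{S_1}\diamond\dots\diamond b_{S_k}$ to $b_{S_1*\dots*S_k}$ (compare \cite[Theorem 5.1.1]{Wat25}).
\item[(Q3)] If $b_K\in V(\lambda)$ has extremal weight, then $\U^-_\A b_K$ is the $\A$-span of the $b_T$ in the opposite Demazure crystal of $K$ (\cite{Kas93}, \cite[\S8.2]{Kas94}). These are the $T$ whose left key is entrywise at least $K$. Every column of the left key of $T$ is a subset of the first column of $T$ \cite{LS90}.
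\end{itemize}

\subsection{Quantum symmetric pairs}
As in \cite{Wat25}, the right coideal subalgebra $\Ui\subset\U$ is generated by $E_{2j-1},F_{2j-1},K_{2j-1}^{\pm1}$ for $j\in[n]$ and by
\[
  B_{2j}:=F_{2j}-q[E_{2j-1},[E_{2j+1},E_{2j}]_{q^{-1}}]_{q^{-1}}K_{2j}^{-1}, \qquad j\in[n-1],
\]
where $[x,y]_{q^{-1}}=xy-q^{-1}yx$. Set $B_{2j-1}:=F_{2j-1}$. A vector has \emph{$\imath$weight} $\zeta\in\mathbb{Z}^n$ if each $K_{2j-1}$ acts on it by $q^{\zeta_j}$. For $b_T$, the integer $\zeta_j$ is the number of entries $2j-1$ minus the number of entries $2j$.

The algebra $\Ui$ is $\rho$-stable. It has a bar involution $\psi_\imath$ which fixes $E_{2j-1}$ and all $B_i$, and inverts $K_{2j-1}$. Let $\Ud$ be its modified form. The integral form $\Ud_\A$ preserves the $\A$-span of the basis of any based $\U$-module.
\begin{itemize}
\item[(I1)] There is $\Upsilon\in1+\prod_{\mu>0}\U^+_\mu$ such that, on each based $\U$-module $(M,B)$, the map $\psi_\imath:=\Upsilon\circ\psi$ is an involution with $\psi_\imath(xm)=\psi_\imath(x)\psi_\imath(m)$ for $x\in\Ui$. For $b\in B$, there is a unique $\psi_\imath$-invariant element $b^\imath\in b+q^{-1}\mathbb{Z}[q^{-1}]B$. The difference $b^\imath-b$ involves only basis elements of higher weight and the same $\imath$weight \cite[Theorem 5.7]{BW18}.
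\item[(I2)] For all $i,r,\zeta$, there is $B_{i,\zeta}^{(r)}\in\Ud_\A1_\zeta$ with the following property. If $v$ has weight $\gamma$ and $\imath$weight $\zeta$, then $B^{(r)}_{i,\zeta}v-F_i^{(r)}v$ is a sum of vectors of weights higher than $\gamma-r\alpha_i$ \cite[Theorem 5.1]{BW21}.
\end{itemize}
The $b^\imath$ form the \emph{$\imath$canonical basis}. We set $c_T:=(b_T)^\imath$ and $b^\imath\diamond b':=(b\diamond b')^\imath$. By uniqueness in (I1), a partial based map of $\U$-modules is also one for the $\imath$canonical bases.

In this paper, a \emph{based $\Ui$-module} is a quotient $M'/M''$, where $M''\subset M'$ are $\Ui$-submodules of a based $\U$-module, both spanned by $\imath$canonical basis elements. It inherits a basis, an involution $\psi_\imath$, and an $\A$-form.

\begin{lem}\label{lem:form}
A based $\Ui$-module $M$ is semisimple, and has a contragredient form for which its basis is almost orthonormal. If $M'$ is a based submodule and $c\notin M'$ is a basis element, then the orthogonal projection of $c$ onto $M'$ has coordinates in $q^{-1}\mathbf{A}_\infty$.
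\end{lem}
\begin{proof}
Suppose that such a form exists. Comparing leading terms at $q=\infty$ shows that it is anisotropic, so $M$ is semisimple. The last assertion holds because the Gram matrix of $M'$ is congruent to the identity. Identifying $M/M'$ with $M'^\perp$, we then get a form of the same kind on $M/M'$. Since based $\U$-modules have such forms, so do all based $\Ui$-modules.
\end{proof}

\subsection{Cells}
Consider the preorder on the basis of a based $\Ui$-module generated by the relation ``$c'$ occurs in $xc$ for some $x\in\Ui$''. Its equivalence classes are the \emph{cells}. Each cell is the basis of a subquotient, its \emph{cell module}.

\begin{lem}\label{lem:transport}
The support of a partial based map $f$ is a union of cells. The map $f$ sends each of them onto a cell, and induces an isomorphism of cell modules.
\end{lem}
\begin{proof}
The domain, kernel and image of $f$ are based submodules. Passing to a based submodule, or to the quotient by one, restricts the preorder to a union of cells.
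\end{proof}

The next lemma is essentially contained in \cite{BWW20}. We give a direct proof.

\begin{lem}\label{lem:tensor}
Let $M,M_1,N$ be based $\U$-modules, and let $f:M\dashrightarrow M_1$ be a partial based map of $\Ui$-modules with domain $M'$. Then $M'\otimes N$ is spanned by the $c\diamond b$ with $c\in M'$. Moreover, $f\otimes1$ sends $c\diamond b$ to $f(c)\diamond b$, or to $0$ if $f(c)=0$.
\end{lem}
\begin{proof}
By the form of $\Theta$, $\Upsilon$ and $\Delta(E_i)$, for $m\in M$ and a weight vector $v\in N$ we have
\begin{equation}\label{eq:tri}
  \psi_\imath(m\otimes v)\in\psi_\imath(m)\otimes\psi(v)+\sum_{\mu>0}M\otimes\U^+_\mu\psi(v).
\end{equation}
In particular, $\psi_\imath(m\otimes h)=\psi_\imath(m)\otimes\psi(h)$ if $h$ is a highest weight vector.

The vectors $m\otimes h$ with $m\in M'$ generate the $\Ui$-module $M'\otimes N$. This follows by descending induction on the weight in $N$, because $B_i(m\otimes v)-m\otimes F_iv$ lies in $M'\otimes\U^0\U^+v$. Hence $\psi_\imath$ preserves $M'\otimes N$ and commutes with $f\otimes1$.

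By \eqref{eq:tri}, the involution $\psi_\imath$ is unitriangular over $\A$ in the basis $\{c\otimes b\}$ of $M'\otimes N$. So \cite[Lemma 24.2.1]{Lus93} gives invariant elements of $M'\otimes N$ congruent to the $c\otimes b$. By uniqueness in (I1), they are the $c\diamond b$. The same uniqueness identifies their images.
\end{proof}

\section{The structure of based modules}\label{s:cells}
We now determine all cell modules. The only explicit computation takes place in the one-column modules.

\subsection{Columns}\label{ss:col}
Let $\Lambda:=\bigoplus_{l=0}^{2n}V(1^l)$, and identify $b_{\mathbf{a}}$ with the word that encodes $\mathbf{a}$. The operator $E_i$ replaces the entry $i+1$ by $i$, and $F_i$ replaces $i$ by $i+1$; the result is zero if this is impossible. Thus $E_{2j-1}$ and $F_{2j-1}$ flip an arrow in position $j$. Expanding the $q$-commutators, we find that $B_{2j}$ acts on the positions $j,j+1$ by
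\begin{equation}\label{eq:B}
\begin{gathered}
  \dn x\mapsto x\up,\qquad x\dn\mapsto\up x \qquad (x\in\{\eo,\fu\}),\\
  \dn\dn\mapsto\eo\fu-q^{-2}\,\fu\eo,\qquad \fu\eo\mapsto\up\up,\qquad \eo\fu\mapsto-q^2\,\up\up,
\end{gathered}
\end{equation}
and kills the other pairs.

\begin{lem}\label{lem:cup}
We have $c_u=\sum_J(-q^{-2})^{|J|}u^J$. Here $J$ runs over the sets of arcs of $u$, and $u^J$ is obtained from $u$ by interchanging the two ends of every arc in $J$.
\end{lem}
\begin{proof}
Let $c'_u$ be the right-hand side. It suffices to show that $c'_u$ is $\psi_\imath$-invariant. We use induction on the number of arcs, and then on the length of a shortest arc.

If there is no arc, then $u$ has the highest weight among the columns of the same length and $\imath$weight. So $c'_u=u=c_u$ by (I1). Otherwise, take a shortest arc, with left end $j$. Only arrows lie between its ends. If its right end is $j+1$, then $c'_u=B_{2j}c'_{u'}$, where $u'$ has $\dn\dn$ in positions $j,j+1$. If not, then $u_{j+1}$ is an arrow, and we let $u'$ have $\dn\eo$ in these positions. By \eqref{eq:B}, the element $c'_u$ equals $B_{2j}c'_{u'}$ or $F_{2j+1}B_{2j}c'_{u'}$. In each case $c'_{u'}$ is invariant by induction, and hence so is $c'_u$.
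\end{proof}

\begin{prop}\label{prop:col}
For each $a\geq0$, there is a partial based map $V(1^l)\dashrightarrow V(1^{l-2a})$ which is supported on the columns of defect $a$ and sends $c_{\mathbf{a}}$ to $c_{\red(\mathbf{a})}$. Its domain is spanned by the $c_{\mathbf{a}}$ of defect at most $a$.
\end{prop}
\begin{proof}
Define an operator on $\Lambda$ by
\[
  e(u):=\sum_{j:\,u_j=\fu}q^{2h_j}\,u_1\cdots u_{j-1}\,\eo\,u_{j+1}\cdots u_n,
\]
where $h_j$ is the number of $\fu$ minus the number of $\eo$ among $u_1,\dots,u_{j-1}$. It clearly commutes with the generators of odd index. Since $B_{2j}$ preserves the number of $\fu$ minus the number of $\eo$, it is enough to check $eB_{2j}=B_{2j}e$ on words of two letters. There, $e(\eo\fu-q^{-2}\fu\eo)=0$, and $e(\fu\fu)=\eo\fu+q^2\fu\eo$ is killed by $B_{2j}$. The other cases are immediate from \eqref{eq:B}. So $e$ is $\Ui$-linear.

The operator $e$ also commutes with inserting an arrow, or the factor $\eo\fu-q^{-2}\fu\eo$, at a fixed place. Let $u$ have unmatched subword $\fu^d\eo^b$. By Lemma \ref{lem:cup}, one sequence of such insertions turns $\fu^d\eo^b$ into $c_u$ and $\eo^{d+b}$ into $c_{\red(u)}$. Therefore
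\[
  e^{d+1}c_u=0,\qquad e^dc_u=\gamma_d\,c_{\red(u)},\qquad \gamma_d:=\sum_{\sigma\in S_d}q^{d(d-1)-4\ell(\sigma)}\neq0.
\]
The map $\red$ is injective on the columns of a given defect. Hence $\ker e^{a+1}$ is spanned by the $c_u$ of defect at most $a$, and $\gamma_a^{-1}e^a$ is the required map on it.
\end{proof}

\subsection{Simple modules}
Let $\lambda$ have first column of length $l$, and let $\lambda^-$ be the rest of $\lambda$. By (Q2), we have an embedding
\begin{equation}\label{eq:emb}
  V(\lambda)\to V(1^l)\otimes V(\lambda^-),\qquad c_T\mapsto c_{\mathbf{a}}\diamond b_S,
\end{equation}
where $\mathbf{a}$ is the first column of $T$ and $S$ is the rest.

For $\nu\in\Par_{\leq n}$, let $T_\nu$ be the tableau whose row $j$ is filled with $2j-1$. It is the only element of $\SST(\nu)$ of $\imath$weight $\nu$. So $v_\nu:=c_{T_\nu}$ equals $b_{T_\nu}$.

\begin{thm}\label{thm:simple}
The elements $c_T$, $T\in\SpT(\nu)$, span a simple $\Ui$-submodule $V^\imath(\nu)$ of $V(\nu)$, all of whose $\imath$weights are $\leq\nu$. Their $\A$-span is $\Ud_\A v_\nu$.
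\end{thm}
\begin{proof}
A tableau is symplectic exactly when its first column has defect zero. So the span is a submodule, by \eqref{eq:emb}, Lemma \ref{lem:tensor}, and Proposition \ref{prop:col} with $a=0$. In a symplectic tableau, the entries $\leq2j$ lie in the first $j$ rows. This gives the bound on the $\imath$weights.

We show that $c_T\in\Ud_\A v_\nu$ for symplectic $T$, by descending induction on the weight of $b_T$. A subset of a symplectic column is symplectic, so the left key of $T$ is entrywise at least $T_\nu$. By (Q3), we have $b_T=yv_\nu$, where $y$ is an $\A$-combination of monomials of one weight in the $F_i^{(r)}$. Replacing each $F_i^{(r)}$ by the appropriate element from (I2), we obtain $x\in\Ud_\A$ such that $xv_\nu-b_T$ involves only higher weights. Then $xv_\nu-c_T$ is an $\A$-combination of elements $c_{T'}$ of higher weight. These $T'$ are symplectic, since $xv_\nu-c_T\in V^\imath(\nu)$. This completes the induction.

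Finally, $V^\imath(\nu)$ is semisimple and is generated by a one-dimensional $\imath$weight space. Hence it is simple.
\end{proof}

The modules $V^\imath(\nu)$ are pairwise non-isomorphic and have only scalar endomorphisms. They are the modules denoted in the same way in \cite{Wat25}, and $c_T$ is congruent modulo $q^{-1}$ to the basis vector $b^\imath_T$ used there.

\subsection{Cells and filtrations}
\begin{defi}
Suppose that the cell module of a basis element $c$ is isomorphic to $V^\imath(\nu)$ by a map that matches the bases. Such a map is unique. If it sends $c$ to $c_T$, we say that $c$ has \emph{type} $\nu$ and \emph{symbol} $T$.
\end{defi}

By Lemma \ref{lem:transport}, partial based maps preserve symbols.

\begin{thm}\label{thm:cells}
The element $c_T\in V(\lambda)$ has symbol $P(T)$. Two elements $c_T,c_{T'}$ lie in the same cell if and only if $Q(T)=Q(T')$. Every basis element of every based $\Ui$-module has a symbol.
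\end{thm}
\begin{proof}
We use induction on $|\lambda|$. For symplectic $T$, the first two assertions follow from Theorem \ref{thm:simple}. Otherwise, set $\mu:=\sh(\suc(T))$ and $2a:=|\lambda|-|\mu|>0$. By \eqref{eq:emb}, Proposition \ref{prop:col}, Lemma \ref{lem:tensor} and (Q2), we have partial based maps
\[
  V(\lambda)\to V(1^l)\otimes V(\lambda^-)\dashrightarrow V(1^{l-2a})\otimes V(\lambda^-)\dashrightarrow V(\mu).
\]
By the Pieri rule, $V(\mu)$ occurs only once in the third module. So the composite is supported on the $c_{T'}$ with $\sh(\suc(T'))=\mu$, and sends $c_{T'}$ to $c_{\suc(T')}$. Lemma \ref{lem:transport} and the induction hypothesis give the first two assertions. The last one follows from the first by (Q2).
\end{proof}

In particular, every simple submodule of a based $\Ui$-module $M$ is some $V^\imath(\xi)$. Let $M[\nu]$, $M[\geq\nu]$ and $M[>\nu]$ be the sums of those with $\xi=\nu$, $\xi\geq\nu$ and $\xi>\nu$, respectively. Let $\mathcal{C}_\nu$ be the set of cells of type $\nu$.

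\begin{thm}\label{thm:filt}
Let $M$ be a based $\Ui$-module. Then $M[\geq\nu]$ is spanned by the basis elements of type $\geq\nu$. There is an isomorphism of $\Ui$-modules
\[
  M[\geq\nu]/M[>\nu]\to V^\imath(\nu)\otimes\Qq\,\mathcal{C}_\nu
\]
which sends the element of $C\in\mathcal{C}_\nu$ with symbol $T$ to $c_T\otimes C$.
\end{thm}
\begin{proof}
We show that the basis elements of type $\nu$ lie in $M[\geq\nu]$, by descending induction over the types that occur in $M$. The basis elements of type $>\nu$ lie in $M[>\nu]$, and they span it by the Jordan--H\"older theorem. So we may pass to the quotient and assume that $M[>\nu]=0$. Then every vector of $\imath$weight $\nu$ lies in $M[\nu]$.

Fix $C\in\mathcal{C}_\nu$, and let $c(T)$ be its element with symbol $T$. Since $c(T_\nu)$ has $\imath$weight $\nu$, there is a homomorphism $s:V^\imath(\nu)\to M$ with $s(v_\nu)=c(T_\nu)$. We claim that $s(c_T)=c(T)$ for all $T$.

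Write $s(c_T)=\sum_c a_c\,c$. The map $s$ commutes with $\psi_\imath$, because $v_\nu$ is an invariant generator with invariant image. So the $a_c$ are bar-invariant. They lie in $\A$ by Theorem \ref{thm:simple}. The image of $s$ lies in the based submodule generated by $C$, and the composite of $s$ with the projection to the cell module fixes $v_\nu$. Hence $a_{c(T)}=1$.

A contragredient form on $V^\imath(\nu)$ is determined by its value at $(v_\nu,v_\nu)$. Therefore
\[
  (s(c_T),s(c_T))=\frac{(c(T_\nu),c(T_\nu))}{(v_\nu,v_\nu)}\,(c_T,c_T)\in1+q^{-1}\mathbf{A}_\infty.
\]
If $d$ is the largest degree of an $a_c$, then the left-hand side has degree $2d$ by almost orthonormality. So $d=0$, and the $a_c$ are integers with $\sum_ca_c^2=1$. This proves the claim.

Thus each $C\in\mathcal{C}_\nu$ spans a copy of $V^\imath(\nu)$ in $M/M[>\nu]$. Both assertions follow by counting dimensions.
\end{proof}

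\begin{cor}\label{cor:infty}
There is an isomorphism $M\to\bigoplus_\nu V^\imath(\nu)\otimes\Qq\,\mathcal{C}_\nu$ which sends the element of $C$ with symbol $T$ to $c_T\otimes C$ modulo $q^{-1}$.
\end{cor}
\begin{proof}
Identify $M[\nu]$ with $M[\geq\nu]/M[>\nu]$. Distinct isotypic components are orthogonal. So, by Lemma \ref{lem:form}, a basis element of type $\nu$ is congruent modulo $q^{-1}$ to its component in $M[\nu]$.
\end{proof}

\begin{rem}\label{rem:sharp}
The congruence in Corollary \ref{cor:infty} cannot be made an equality. For $n=2$, the trivial submodule of $V(1,1)$ is spanned by $(1+q^{-4})c_{\fu\eo}+q^{-2}c_{\eo\fu}$, so it is not based.
\end{rem}

\section{Berele insertion and cells}\label{s:ber}
In this section, we identify the cells of tensor products. We then use their properties to find the recording tableaux. We fix $\nu\in\Par_{\leq n}$.

\subsection{Words}
For $T\in\SpT(\nu)$ and $w\in[2n]^N$, set $c_{T,w}:=c_T\diamond b_{w_1}\diamond\dots\diamond b_{w_N}$. By Lemma \ref{lem:tensor}, these elements span the based submodule $V^\imath(\nu)\otimes V(1)^{\otimes N}$ of $V(\nu)\otimes V(1)^{\otimes N}$.

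\begin{prop}\label{prop:words}
The symbol of $c_{T,w}$ is $T\B w$. The cells are the fibres of the map $c_{T,w}\mapsto r(T,w)$.
\end{prop}
\begin{proof}
The case $N=0$ is clear. For $N=1$, the symbol of $c_{T,x}$ is $P(T*x)=T\B x$, by (Q2), Theorem \ref{thm:cells} and (B3). By (B1), no symbol occurs twice. So there is at most one cell of each type, and the type is equivalent to the terminal row.

For $N>1$, let $C$ be a cell of type $\xi$ in $V^\imath(\nu)\otimes V(1)^{\otimes(N-1)}$. It is the support of a partial based map $f$ to $V(\xi)$, which by induction sends $c_{T,w}$ to $c_{T\B w}$. By Lemma \ref{lem:tensor}, the map $f\otimes1$ sends $c_{T,wx}$ to $c_{T\B w,\,x}$. Now apply Lemma \ref{lem:transport} and the case $N=1$.
\end{proof}

\begin{cor}\label{cor:knuth}
\hfill
\begin{enumerate}
\item We have $P(T*w)=P(T)\B w$ for every semistandard tableau $T$ and every word $w$. In particular, Berele insertion of $w$ depends only on the Knuth class of $w$.
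\item Let $T,T'\in\SpT(\nu)$, and let $w,w'$ be words of length three with $w_1>w_2\leq w_3$. If $r(T,w)=r(T',w')$, then $r(T,w^*)=r(T',w'^*)$.
\end{enumerate}
\end{cor}
\begin{proof}
For symplectic $T$, both sides of (1) are the symbol of $c_{T,w}$. Applying this to the empty tableau gives $P(T)=\emptyset\B w(T)$ for every $T$, and (1) follows in general.

In (2), the word $w'^*$ is defined by (B2). The domain and the range of the Knuth move are connected components of the crystal of $V(1)^{\otimes3}$. By (Q1) and (Q2), they give two partial based maps to $V(\nu)\otimes V(2,1)$, under which $c_{T,w}$ and $c_{T,w^*}$ have the same image. The assertion follows from Lemma \ref{lem:transport} and Proposition \ref{prop:words}.
\end{proof}

\subsection{Knuth moves on paths}\label{ss:knuth}
\begin{prop}\label{prop:move}
Let $T\in\SpT(\nu)$ and $w_1>w_2\leq w_3$. Set $r:=r(T,w)$ and $r^*:=r(T,w^*)$. Then one of the following holds.
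\begin{enumerate}
\item[(a)] $r^*_1=r_1<r^*_3$.
\item[(b)] $r^*=(r_2,r_1,r_3)$.
\item[(c)] $r=(i,\bar i,r_3)$ and $r^*=(\overline{i'},i',r_3)$, where $i\leq i'$ and $\nu_i=\dots=\nu_{i'}$.
\end{enumerate}
\end{prop}
\begin{proof}
An \emph{exchange} of two adjacent letters of a path will mean either their transposition or a replacement $(i,\bar i)\leftrightarrow(\overline{i'},i')$. In the latter, $i\leq i'$, and the rows $i,\dots,i'$ have equal length just before these two steps. We show that $r^*$ arises from $r$ by one exchange. This suffices, since $r_1<r_2\geq r_3$ by (B2). Indeed, an exchange of the first two letters gives (b) or (c), and an exchange of the last two gives $r_3^*\geq r_2>r_1=r_1^*$.

Call a letter \emph{small} if it is at most $2n$, and \emph{large} otherwise. Apply (B1) and Corollary \ref{cor:knuth} (2) in a higher rank. They allow us to change $(T,w)$, without changing $r$ or $r^*$, so that $T\B w$ has distinct large entries. All shapes on the two paths have at most $n$ rows. Hence no large letter is cancelled, and every small letter of $T$ and $w$ is cancelled.

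By the definition of the algorithm, the small entries form a subtableau which evolves by Berele insertion of the small letters of $w$, and which ends up empty. A step without cancellation is a Schensted insertion. In a step with cancellation, the large entries slide into the box vacated by the small subtableau.

Let $x<z$ be the two adjacent letters interchanged by the Knuth move. We distinguish three cases.

\emph{Case 1: $w$ has no small letter.} All steps are Schensted insertions, and the claim is (S3).

\emph{Case 2: all three steps are cancellations.} By (B2), the small subtableau has shape $(2,1)$, and $w$ and $w^*$ vacate its boxes in the two possible orders. Refill it in the two standard ways, and standardize the large entries. We obtain standard tableaux $X,X'$ such that $r$ and $r^*$ record the first three applications of $\partial$ to $X$ and to $X'$. These tableaux differ by interchanging $2$ and $3$. By (S3), they are the recording tableaux of two permutations related by a Knuth move in the first three positions. By (S2) and (S3), their evacuations differ by interchanging two consecutive entries among the three greatest. So $r$ and $r^*$ differ by a transposition of adjacent letters.

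\emph{Case 3: all other words.} Let $X$ be the tableau reached just before $x$ and $z$ are inserted.

Suppose first that $w$ has one or two small letters. Then $x$ is small and $z$ is large. The last small letter causes a cancellation. If $x$ is not the last small letter, then it is followed by a small letter $y\geq x$, and (B2) for the small subtableau shows that $x$ also causes a cancellation. Moreover, $X$ has at most two small entries.

Suppose next that $w$ has three small letters. Then the small subtableau follows a path of length three from $(1)$ to $\emptyset$. By (B2), this is $1\bar1\bar1$ for $w$ and $\bar11\bar1$ for $w^*$. By (B1), the only small entry of $X=T$ is $2$, and $w=211$, $w^*=121$. So $x=1$ and $z=2$.

In both situations, standardize the small entries of $X$, and regard $z$ as greater than all of them. Then $z$ is inserted by Schensted's rule, in either order. The small subtableau has a single corner when $x$ is inserted, so this insertion acts on the shape and on the large entries as $\partial$ does. By Lemma \ref{lem:local}, the two orders lead to the same shape, and their terminal rows differ by an exchange. The remaining terminal row is the same for $w$ and $w^*$, because the initial and final shapes agree.
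\end{proof}

\subsection{Recording tableaux}
\begin{lem}\label{lem:two}
Let $a_1<\dots<a_l$ and $b_1<\dots<b_l$ be letters, let $T\in\SpT(\nu)$, and write
\[
  r(T,\,a_l\cdots a_1\,b_l\cdots b_1)=r_l\cdots r_1\,s_l\cdots s_1.
\]
Then $a_j\leq b_j$ for all $j$ if and only if $r_j\geq s_j$ for all $j$.
\end{lem}
\begin{proof}
By (B2), we have $r_l<\dots<r_1$ and $s_l<\dots<s_1$, and the lemma holds for $l=1$. We use induction on $l$. By Corollary \ref{cor:knuth} (1), a Knuth move affects only the terminal rows of the three letters involved.

\emph{Suppose that $r_j\geq s_j$ for all $j$.} Then $r_1\geq s_l$, so $a_1\leq b_l$. Let $t$ be minimal with $a_1\leq b_t$. Set $b'_t:=a_1$, and $b'_j:=b_j$ for $j\neq t$. A sequence of $l-1$ inverse Knuth moves, proceeding from left to right, turns $a_1b_l\cdots b_1$ into $b'_l\cdots b'_1b_t$.

Inductively, the move with index $j=l,\dots,2$ is applied to letters with terminal rows $(\rho,s_j,s_{j-1})$, where $\rho\geq r_1\geq s_{j-1}$. This excludes case (a) of Proposition \ref{prop:move}. So the move produces $(s'_j,\rho',s_{j-1})$ with $s'_j\leq s_j$ and $\rho'\geq\rho$. Thus the strictly decreasing word $b'_l\cdots b'_2$, inserted after $a_l\cdots a_2$, has terminal rows $s'_j\leq r_j$. By induction, $a_j\leq b'_j$ for $j\geq2$. If $t\geq2$, this gives $a_t\leq a_1$, which is false. So $t=1$, and $a_j\leq b_j$ for all $j$.

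\emph{Suppose that $a_j\leq b_j$ for all $j$.} Consider the words
\[
  w^j:=a_l\cdots a_2\;b_l\cdots b_{j+1}\,a_1\,b_j\cdots b_1,\qquad j\in[l].
\]
The word $w^j$ arises from $w^{j-1}$ by the Knuth move $b_ja_1b_{j-1}\mapsto a_1b_jb_{j-1}$. Let $\rho_j$ be the terminal row of $a_1$ in $w^j$, so that $\rho_l=r_1$. Let $s'_j$ be the terminal row of $b_j$ in $w^1$. Then $s'_j\leq r_j$ for $j\geq2$ by induction, and $s'_1\leq\rho_1$ by (B2).

The move with index $j$ is applied to terminal rows that begin with $s'_j<\rho_{j-1}$. In all three cases of Proposition \ref{prop:move}, we have $\rho_j\leq\rho_{j-1}$. Hence $\rho_j\geq r_1>r_j\geq s'_j$, which excludes case (a). So this move replaces $(s'_j,\rho_{j-1})$ by $(\rho_j,s_j)$, and $s_1=s'_1$. If all moves are of type (b), then $s_j=s'_j$ and $r_1=\rho_1$, and we are done.

Otherwise, let $j$ be the first index of type (c), say $(s'_j,\rho_{j-1})=(i,\bar i)$ and $(\rho_j,s_j)=(\overline{i'},i')$. All later moves are of type (b), because $s'_m<i$ for $m>j$. Therefore
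\[
  r_1=\overline{i'},\qquad s_1\leq\rho_1=\bar i,\qquad s_m=s'_m\leq r_m\quad(m\neq1,j).
\]
It remains to show that $r_j\geq i'$ and $s_1\leq\overline{i'}$. Let $\kappa$ be the shape reached from $\nu$ by the steps $r_l\cdots r_2\,s'_l\cdots s'_{j+1}$. Then $\kappa_i=\dots=\kappa_{i'}$.

Assume that $r_j<i'$. Then $r_j=p$ with $i\leq p<i'$. None of the steps leading to $\kappa$ removes a box from a row $\leq i'$, and the steps $s'_m$ affect only rows $<i$. Since row $p$ gains a box and $\kappa_p=\kappa_{p+1}$, row $p+1$ gains one too. Hence $j\geq3$ and $r_{j-1}=p+1$. This gives $s_{j-1}\leq r_{j-1}\leq i'=s_j$, a contradiction.

Assume that $s_1>\overline{i'}$. Then $s_1=\bar p$ with $i\leq p<i'$. The path of $w^j$ returns to $\kappa$ after the steps $\overline{i'},i'$. It continues with $s_{j-1}<\dots<s_1$, all of which exceed $i'$. Since $\kappa_p=\kappa_{p+1}$, row $p+1$ must lose a box before row $p$ does. Hence $j\geq3$ and $s_2=\overline{p+1}$. This gives $s_2\geq\overline{i'}=r_1>r_2\geq s_2$, a contradiction.
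\end{proof}

\begin{defi}
Let $\theta$ be a skew shape. A filling of $\theta$ by terminal rows is \emph{reverse semistandard} if it weakly decreases along rows and strictly decreases down columns. Let $\DT(\theta;\nu,\xi)$ be the set of reverse semistandard fillings whose column word is a path from $\nu$ to $\xi$.

For $T\in\SpT(\nu)$ and any filling $S$ of $\theta$ by $[2n]$, set $T\B S:=T\B w(S)$. Let $R(T,S)$ be the filling of $\theta$ with column word $r(T,w(S))$.
\end{defi}

\begin{thm}\label{thm:rec}
A filling $S$ is semistandard if and only if $R(T,S)$ is reverse semistandard. Consequently, $(T,S)\mapsto(T\B S,R(T,S))$ is a bijection
\[
  \SpT(\nu)\times\SST(\theta)\to\bigsqcup_{\xi\in\Par_{\leq n}}\SpT(\xi)\times\DT(\theta;\nu,\xi).
\]
\end{thm}
\begin{proof}
The conditions on columns correspond by (B2). Suppose that they hold, and consider two adjacent columns which share $l\geq1$ rows. The shared rows contain the top $l$ boxes of the left column and the bottom $l$ boxes of the right one. These boxes are consecutive in the column word. So the conditions on rows correspond by Lemma \ref{lem:two}. The bijection is now a restriction of (B1).
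\end{proof}

\begin{ex}
Let $n=2$, $T=\begin{smallmatrix}2\\4\end{smallmatrix}$ and $S=\begin{smallmatrix}1&2\\3&\end{smallmatrix}$. Inserting $w(S)=312$ gives successively $\begin{smallmatrix}2&3\\4&\end{smallmatrix}$, $\begin{smallmatrix}3\\4\end{smallmatrix}$, and the one-box tableau $2$. Hence $R(T,S)=\begin{smallmatrix}\bar1&\bar2\\1&\end{smallmatrix}$.
\end{ex}

\subsection{Arbitrary tensor products}
Let $\lambda^1,\dots,\lambda^k\in\Par_{\leq2n}$. Let $\theta$ be the skew shape obtained by placing them from southwest to northeast, with no rows or columns in common. An element $S\in\SST(\theta)$ is then a tuple $(S_1,\dots,S_k)$ of tableaux. By Lemma \ref{lem:tensor}, the module $M$ in \eqref{eq:M} is based, with basis
\[
  c_{T,S}:=c_T\diamond b_{S_1}\diamond\dots\diamond b_{S_k},\qquad (T,S)\in\SpT(\nu)\times\SST(\theta).
\]

\begin{thm}\label{thm:main}
The symbol of $c_{T,S}$ is $T\B S$, and the cells of $M$ are the fibres of $c_{T,S}\mapsto R(T,S)$. For $\xi\in\Par_{\leq n}$, the submodule $M[\geq\xi]$ is spanned by the $c_{T,S}$ with $\sh(T\B S)\geq\xi$. The assignment $c_{T,S}\mapsto c_{T\B S}\otimes R(T,S)$, for $\sh(T\B S)=\xi$, defines an isomorphism of $\Ui$-modules
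\[
  M[\geq\xi]/M[>\xi]\to V^\imath(\xi)\otimes\Qq\,\DT(\theta;\nu,\xi).
\]
\end{thm}
\begin{proof}
The column words of the tableaux of shape $\lambda^i$ form a connected component of the crystal of $V(1)^{\otimes|\lambda^i|}$. By (Q1) and (Q2), there is a partial based map $V^\imath(\nu)\otimes V(1)^{\otimes|\theta|}\dashrightarrow M$ which sends $c_{T,w(S)}$ to $c_{T,S}$. So the first assertion follows from Lemma \ref{lem:transport} and Proposition \ref{prop:words}. By Theorem \ref{thm:rec}, the cells of type $\xi$ are indexed by $\DT(\theta;\nu,\xi)$. The rest is Theorem \ref{thm:filt}.
\end{proof}

When all $\lambda^i$ are boxes, rows, or columns, the set $\DT(\theta;\nu,\xi)$ encodes the oscillating tableaux, the column-strict ones, or the row-strict ones, of the corresponding content. Corollary \ref{cor:infty} then gives Theorems 6.1.3, 6.2.5 and 6.3.5 of \cite{Wat25}.

\section{Applications}\label{s:app}
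We draw three consequences: one for characters, one for centralizers, and one for the algebra $\Ud$.

\subsection{A Naito--Sagaki rule for tensor products}
Let $V_{Sp}(\nu)$ and $V_{GL}(\lambda)$ denote the irreducible representations of $Sp_{2n}(\mathbb{C})$ and $GL_{2n}(\mathbb{C})$.

\begin{cor}\label{cor:NS}
Let $\nu,\xi\in\Par_{\leq n}$ and $\lambda\in\Par_{\leq2n}$. Consider the semistandard tableaux of shape $\lambda$ in the alphabet $1<\dots<n<\bar n<\dots<\bar1$. Read their columns from right to left, each from top to bottom. The multiplicity of $V_{Sp}(\xi)$ in $V_{Sp}(\nu)\otimes V_{GL}(\lambda)$ is the number of these tableaux whose word is a path from $\nu$ to $\xi$.
\end{cor}
\begin{proof}
Berele insertion preserves the total $\imath$weight, and the generating function of $\SpT(\nu)$ is the symplectic character $sp_\nu$ \cite{Kin76}. So Theorem \ref{thm:rec} gives
\[
  sp_\nu\cdot s_\theta(x_1^{\pm1},\dots,x_n^{\pm1})=\sum_\xi|\DT(\theta;\nu,\xi)|\,sp_\xi.
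\]
Take for $\theta$ the rotation of $\lambda$ by a half-turn. Then $s_\theta=s_\lambda$, and rotating back turns $\DT(\theta;\nu,\xi)$ into the set described.
\end{proof}

\subsection{Cells for the centralizer}
Cells of a based $\Ui$-module $M$ can also be defined with $\End_{\Ui}(M)$ in place of $\Ui$. For the action of the $q$-Brauer algebra on $V(1)^{\otimes N}$, see \cite{CuSh22}.

\begin{cor}\label{cor:cent}
The cells of $M$ for $\End_{\Ui}(M)$ are the fibres of the symbol. Thus, in $V(1)^{\otimes N}$, the cells for $\Ui$ are the fibres of Berele's oscillating tableau, and the cells for the centralizer are the fibres of his symplectic tableau.
\end{cor}
\begin{proof}
The centralizer preserves $M[\geq\nu]$ and $M[>\nu]$. By semisimplicity, it acts on their quotient as the full algebra $1\otimes\End(\Qq\,\mathcal{C}_\nu)$. Apply Theorem \ref{thm:filt} and Proposition \ref{prop:words}.
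\end{proof}

\subsection{A refined Peter--Weyl theorem}
Let $\Bd$ be the $\imath$canonical basis of $\Ud$. It is the union of bases $\Bd_\zeta$ of the spaces $\Ud1_\zeta$. Its construction in \cite[\S6]{BW18} uses based $\U$-modules $L^\imath(\lambda,\mu)$ with distinguished vectors $\eta_{\lambda,\mu}$, for dominant weights $\lambda,\mu$. We need the following facts.
\begin{itemize}
\item A given finite subset of $\Bd_\zeta$ is mapped injectively by $u\mapsto u\eta_{\lambda,\mu}$ into the $\imath$canonical basis, whenever $\eta_{\lambda,\mu}$ has $\imath$weight $\zeta$ and $\lambda,\mu$ are large \cite[\S6]{BW18}.
\item For dominant $\gamma$, there is a $\Ui$-homomorphism $L^\imath(\lambda+\gamma,\mu+\gamma)\to L^\imath(\lambda,\mu)$ which preserves the distinguished vectors \cite[\S6]{BW18}.
\item Every $\imath$weight vector of a $\U$-module is the image of some $\eta_{\lambda,\mu}$ under a $\Ui$-homomorphism \cite[\S4]{Wat24}.
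\end{itemize}

\begin{thm}\label{thm:PW}
There is a partition $\Bd=\bigsqcup_{\nu\in\Par_{\leq n}}\Bd[\nu]$ with the following properties.
\begin{enumerate}
\item An element of $\Bd[\nu]$ annihilates $V^\imath(\xi)$ unless $\xi\geq\nu$.
\item The action maps $\Bd[\nu]$ bijectively onto a basis of $\End_{\Qq}V^\imath(\nu)$. Each member of this basis has image $\Qq\,c_T$ for some $T\in\SpT(\nu)$.
\item The union of the $\Bd[\xi]$ with $\xi\geq\nu$ spans the two-sided ideal of elements which annihilate $V^\imath(\xi)$ for all $\xi\not\geq\nu$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Omega\subset\Bd_\zeta$ and $\Xi\subset\Par_{\leq n}$ be finite. Apply the three facts to a direct sum of copies of the $V(\xi)$, $\xi\in\Xi$. We obtain a based $\U$-module $L$ and a vector $\eta\in L$ with two properties. First, $u\mapsto u\eta$ maps $\Omega$ injectively into the $\imath$canonical basis. Second, for $\xi\in\Xi$, every vector of $\imath$weight $\zeta$ in $V^\imath(\xi)$ is the image of $\eta$ under a homomorphism $L\to V^\imath(\xi)$.

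For $u\in\Omega$, let $Z(u)$ be the set of $\xi$ with $uV^\imath(\xi)\neq0$. Let $\nu$ be the type of $u\eta$. By Theorem \ref{thm:filt}, the element $u\eta$ lies in $L[\geq\nu]$ and has a nonzero component in $L[\nu]$. So $\nu\in Z(u)$, and $\xi\geq\nu$ for all $\xi\in\Xi\cap Z(u)$. Since $\Xi$ is arbitrary, and only finitely many partitions lie below a given one, $Z(u)$ has a least element. Let $\Bd[\nu]$ consist of the $u$ for which this element is $\nu$. Then (1) holds.

Now take $\Omega\subset\Bd[\nu]$ and $\Xi=\{\nu\}$. The elements $u\eta$ are distinct basis elements of type $\nu$, so their components in $L[\nu]$ are linearly independent. As $\zeta$ and $\Omega$ are arbitrary, $\Bd[\nu]$ acts on $V^\imath(\nu)$ by linearly independent operators. If $u\eta$ has symbol $T$, then every homomorphism $L\to V^\imath(\nu)$ sends $u\eta$ into $\Qq\,c_T$, by Theorem \ref{thm:filt}. So $uV^\imath(\nu)=\Qq\,c_T$.

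Write $x\in\Ud$ as $\sum_\xi x_\xi$, with $x_\xi$ in the span of $\Bd[\xi]$. If $\xi$ is minimal with $x_\xi\neq0$, then $x$ acts on $V^\imath(\xi)$ as $x_\xi$ does, hence nontrivially. This proves (3). Finally, by the density theorem, any operator on $V^\imath(\nu)$ is induced by some $x$ which annihilates all $V^\imath(\xi)$ with $\xi<\nu$. For such $x$, we have $x_\xi=0$ for $\xi<\nu$, so the operator is induced by $x_\nu$. This completes the proof of (2).
\end{proof}

\begin{rem}
Theorem \ref{thm:PW} gives $|\Bd[\nu]|=|\SpT(\nu)|^2$. We do not prove that $\Bd$ is stable under an anti-involution, which would be needed to call it a cellular basis.
\end{rem}

\end{document}
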